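\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Blocking sets with fewer than $2q$ points in finite Lie incidence geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite Lie incidence geometry with $q+1$ points per line. A set of points of $\Gamma$ is a blocking set if no vertex of the underlying building is opposite all of its members. Busch and Van Maldeghem classified the blocking sets of size $q+1$ in the classical geometries and in many exceptional ones. We show that, in all geometries of types $\mathsf A_n$, $\mathsf D_n$ and $\mathsf E_n$, every minimal blocking set with fewer than $2q$ points lies in a singular subspace. The same holds in the $k$-Grassmannian of a polar space of rank at least $k+2$, except that the set may instead lie in a residue which is a symplectic or Hermitian polar space. The bound $2q$ is best possible for every $q$. In particular, we settle the nine geometries of types $\mathsf E_7$ and $\mathsf E_8$ in which size $q+1$ had been left open.
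\end{abstract}
\maketitle

\section{Introduction}

A \emph{blocking set} of the projective space $\PG(n,q)$ is a set of points meeting every hyperplane. By a theorem of Bose \& Burton \cite{BB}, the smallest ones are the lines, and much is known about those that are somewhat larger. The definition extends to any Lie incidence geometry: a set of points is blocking if its members have no common opposite in the underlying spherical building. We call it \emph{minimal} if no proper subset is blocking.

Suppose that lines have $q+1$ points. Busch \& Van Maldeghem \cite{BVM1} determined the blocking sets of size $q+1$ in all finite classical geometries. Besides lines, they found hyperbolic lines in symplectic residues and ovoids of certain subquadrangles. Larger examples are easy to obtain, because a blocking set of a singular subspace also blocks the whole geometry. We prove that, for most geometries, nothing else occurs below size $2q$.

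\medbreak
\textbf{Main Result A.} \emph{Let $\Gamma$ be a finite Lie incidence geometry of type $\mathsf A_{n,k}$, $\mathsf D_{n,k}$ or $\mathsf E_{n,k}$, with $n\geq3$, or the $k$-Grassmannian of a finite polar space of rank at least $k+2$. If lines have $q+1$ points, then every minimal blocking set with fewer than $2q$ points lies in a singular subspace, or in a residue which is a symplectic or Hermitian polar space. If $k$ is not an end node of the diagram, then this fails at size $2q$, for every $q$.}
\medbreak

This allows us to transfer results from projective spaces. For $q>2$, let $b(q)$ be the least size of a blocking set of $\PG(2,q)$ containing no line. Then $q+\sqrt q+1\leq b(q)\leq 2q$, the lower bound being attained for square $q$ (Bruen \cite{Bruen}), and $b(q)=3(q+1)/2$ for prime $q$ (Blokhuis \cite{Blok}).

\medbreak
\textbf{Main Result B.} \emph{Let $\Gamma$ be as above and $q>2$. The least size of a blocking set of $\Gamma$ which contains neither a line nor a hyperbolic line of a symplectic residue is exactly $b(q)$.}
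\medbreak

We now compare this with earlier work. In \cite{BVM2}, Busch \& Van Maldeghem extended their classification at size $q+1$ to the exceptional types, leaving out $\mathsf E_{7,k}$ for $k\in\{2,4,5\}$ and $\mathsf E_{8,k}$ for $k\leq6$. Main Result~A covers these nine geometries. Hence size $q+1$ is now settled in all finite thick irreducible buildings of rank at least $3$. Above that size, De Beule, Hallez, Metsch \& Storme \cite{DHMS} studied several dual polar spaces, which we do not treat. Glynn \cite{Glynn} proved that a maximal partial line spread of $\PG(3,q)$ has at least $2q$ lines. This is the special case of Main Result~A for pairwise non-collinear points in type $\mathsf A_{3,2}$.

The proof has two parts. For quadrics we use polynomials, in the tradition of Jamison \cite{Jam}, Brouwer \& Schrijver \cite{BS} and Blokhuis \& Brouwer \cite{BlBr}. The ideal membership (\ref{ideal}) is the one familiar from Fedder's criterion \cite{Fed}, and the last step is a summation of Chevalley--Warning type. The general case is then reduced to hyperbolic quadrics by rotating a line in the planes that contain it. We do not use the classifications in \cite{BVM1,BVM2}.

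Three questions remain. We prove nothing about buildings of rank $2$ or type $\mathsf F_4$, or about the last two Grassmannians of a non-hyperbolic polar space. Inside a Hermitian polar space we classify the minimal blocking sets only up to size $q+\sqrt q$. Finally, for end nodes our counterexamples have size $2q+1$, and we do not decide size $2q$.

\section{Preliminaries}

\subsection{Lie incidence geometries}
We refer to \cite{Coh,Tits} for background. Let $\Delta$ be a finite thick irreducible building of type $\mathsf X_n$, $n\geq3$, and let $\Gamma$ be its Lie incidence geometry of type $\mathsf X_{n,k}$, with $q+1$ points per line. Dimensions of subspaces of vector spaces are always vector dimensions.

\begin{defn}[\textbf{Admissible geometries, adjacency}]
We call $\Gamma$ \emph{admissible} in the following two cases.
\begin{itemize}
\item[(S)] $\mathsf X_n$ is $\mathsf A_n$, $\mathsf D_n$ or $\mathsf E_n$. Here two distinct points are \emph{adjacent} if they are collinear.
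\item[(P)] $\Gamma$ is the geometry of totally singular $k$-spaces of a non-hyperbolic polar space of rank $n\geq k+2$ over $\F_q$. Here two points are \emph{adjacent} if they meet in a $(k-1)$-space.
\end{itemize}
We regard parabolic quadrics in characteristic $2$ as symplectic polar spaces. So the bilinear or Hermitian form in (P) is always non-degenerate.
\end{defn}

From now on $\Gamma$ is admissible. Let $i$ be the type opposite $k$, and let $\Gamma^*$ be the geometry of type $\mathsf X_{n,i}$. For a point $x$ of $\Gamma$, let $H_x$ be the set of points of $\Gamma^*$ not opposite $x$. Thus $T$ is a blocking set precisely when the sets $H_x$, $x\in T$, cover $\Gamma^*$.

For a connected set $J\ni i$ of types, a \emph{residue} of $\Gamma^*$ of type $J$ is the set of points incident with a given simplex of cotype $J$. Residues of $\Gamma$ are defined likewise. We write $j\sim i$ if $j$ is a neighbour of $i$ in the diagram. The residues of type $\{i,j\}$ with $j\sim i$ are the \emph{planes}; they are isomorphic to $\PG(2,q)$. A \emph{hyperbolic symp} is a residue isomorphic to a hyperbolic quadric of rank at least $3$, the rank $3$ case being $\mathsf A_{3,2}$. Every point counts as collinear to itself.

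We use the following standard facts, which also hold with $\Gamma$ and $\Gamma^*$ interchanged.
\begin{itemize}
\item[(F1)] $H_x$ contains exactly one or all points of each line. So a plane not contained in $H_x$ meets it in a line, the \emph{trace} of $x$.
\item[(F2)] Let $R$ be a residue not contained in $H_x$. Projection yields a vertex $x_R$ of the building of $R$ such that a point of $R$ is opposite $x$ if, and only if, it is opposite $x_R$ within $R$. Every vertex of the appropriate type arises as some $x_R$ \cite[3.28, 3.29]{Tits}. Consequently, a subset of a residue of $\Gamma$ blocks $\Gamma$ if, and only if, it blocks that residue.
\item[(F3)] Pairwise collinear points generate a singular subspace. A singular subspace containing a line is a projective space and a residue.
\end{itemize}

\subsection{Detailed description of the main results}

\begin{theo}\label{A}
Let $\Gamma$ be admissible and let $T$ be a set of fewer than $2q$ points. Then $T$ is a minimal blocking set if, and only if, one of the following holds.
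\begin{enumerate}
\item $T$ is a minimal blocking set of a singular subspace of $\Gamma$.
\item We are in case \textup{(P)}, the polar space is symplectic, and the members of $T$ contain a common $(k-1)$-space $C$ and form a minimal blocking set of the projective space $\PG(C^\perp/C)$.
\item We are in case \textup{(P)}, the polar space is Hermitian, and the members of $T$ contain a common $(k-1)$-space $C$ and form a minimal blocking set of the polar space on $C^\perp/C$.
\end{enumerate}
\end{theo}

For projective Grassmannians this reads as follows.

\begin{coro}
Let $n\geq3$ and $1\leq k\leq n$. A set $T$ of fewer than $2q$ subspaces of dimension $k$ of $\F_q^{n+1}$ has no common complement if, and only if, either some $(k+1)$-space is a union of members of $T$, or there is a $(k-1)$-space $C$ such that every hyperplane through $C$ contains a member of $T$ through $C$.
\end{coro}

Since $q+1<2q$, Theorem~\ref{A} and \cite{BB} also give the next statement.

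\begin{coro}
In every finite geometry of type $\mathsf E_{7,k}$ or $\mathsf E_{8,k}$, the blocking sets of size $q+1$ are exactly the lines.
\end{coro}

A \emph{hyperbolic line of a symplectic residue} is a line of $\PG(C^\perp/C)$, as in (2), that is not totally isotropic.

\begin{theo}\label{B}
Let $\Gamma$ be admissible and $q>2$. Every blocking set with fewer than $b(q)$ points contains a line or a hyperbolic line of a symplectic residue. Some blocking set with $b(q)$ points contains neither.
\end{theo}

\begin{prop}\label{sharp}
Let $\Gamma$ be admissible. If $k$ is not an end node, then $\Gamma$ has a minimal blocking set of size $2q$ satisfying none of \textup{(1)--(3)}. If $k$ is an end node and $\Gamma$ is not a projective space or a symplectic or Hermitian polar space, then $\Gamma$ has a blocking set of size $2q+1$ no subset of which satisfies any of \textup{(1)--(3)}.
\end{prop}

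\section{Proofs of the main results}

Until the proof of Theorem~\ref{A} is complete, $T$ is a minimal blocking set of $\Gamma$ with $|T|<2q$.

\subsection{Tangent points}
For a point $y$ of $\Gamma^*$, let $T_y$ be the non-empty set $\{x\in T\mid y\in H_x\}$. We call $y$ a \emph{tangent point} for $x$ if $T_y=\{x\}$. By minimality, every member of $T$ has one.

\begin{lem}\label{second}
For each point $y$ of a plane $\pi$ of $\Gamma^*$, there is a point $y'\in\pi\setminus\{y\}$ with $T_{y'}\subseteq T_y$.
\end{lem}
\begin{proof}
The members of $T\setminus T_y$ have at most $2q-2$ traces on $\pi$, and all of these miss $y$. By the dual of the theorem of Jamison and Brouwer--Schrijver \cite{Jam,BS}, at least $2q-1$ lines missing $y$ are needed to cover $\pi\setminus\{y\}$.
\end{proof}

We fix some notation for an apartment $\Sigma$ and a chamber $c$ of $\Sigma$. We realise $\Sigma$ by a root system whose simple roots $\alpha_j$ correspond to $c$, with $\<\alpha_i,\alpha_i\>=2$. The simple reflections are $s_j$, and the vertices are the Weyl group images of the fundamental weights. The point of $\Gamma^*$ in $c$ is the fundamental weight $\omega$ of type $i$. The line $L(c)$ of $\Gamma^*$ determined by $c$ meets $\Sigma$ in $\omega$ and
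\[\omega'=s_i\omega=\omega-\alpha_i.\]
The only vertex of $\Sigma$ opposite $\mu$ is $-\mu$. The root group $U_\beta$ fixes every vertex $\mu$ with $\<\beta,\mu\>\geq0$.

\begin{lem}\label{good}
Every $x\in T$ has a tangent point lying on a line $L\not\subseteq H_x$. For any such line, the sets $T_z$, $z\in L$, partition $T$. In particular, $|T|\geq q+1$.
\end{lem}
\begin{proof}
Take a tangent point $y$ for $x$ at maximal angular distance from $x$. Choose $\Sigma$ and $c$ such that $y=\omega$ and $x=-\mu$, with $\<\mu,\alpha_j\>\geq0$ for all $j\neq i$. The weight $\mu$ is conjugate to $\omega$ and distinct from it, so $\<\mu,\alpha_i\><0$. If $\mu=\omega'$, we can take $L=L(c)$.

Otherwise $s_i\mu$ is not dominant, so $\<\mu,\alpha_i+\alpha_j\><0$ for some $j\sim i$. Let $\pi$ be the plane of type $\{i,j\}$ determined by $c$. Its points $\omega-\alpha_i$ and $\omega-\alpha_i-\alpha_j$ are both farther from $x$ than $y$ is. The group generated by $U_{\alpha_i}$, $U_{\alpha_i+\alpha_j}$ and $U_{-\alpha_j}$ fixes $x$, and the orbits of these two points cover $\pi\setminus\{y\}$. Now Lemma~\ref{second} contradicts the choice of $y$.

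Finally, $L$ is contained in no $H_v$ with $v\in T$, so (F1) gives the partition.
\end{proof}

\subsection{Quadrics}
In this subsection $\Gamma=\Gamma^*$ is the quadric of a quadratic form $Q$ of Witt index at least $3$ on an $\F_q$-space $V$, and the associated bilinear form $B$ is non-degenerate.

\begin{prop}\label{quadric}
The members of $T$ are pairwise collinear.
\end{prop}

Write $|T|=q+d$, so that $1\leq d\leq q-1$. We represent points by vectors and put $F=\prod_{x\in T}B(x,\cdot)$. Rescaling the representatives only changes $F$ by a constant factor. The polynomial $F(1-Q^{q-1})$ vanishes on $V$, so its reduction modulo the polynomials $X_j^q-X_j$ is zero. Hence each of its monomials of top degree has an exponent at least $q$, that is,
\begin{equation}\label{ideal}
FQ^{q-1}\in(X_1^q,X_2^q,\dots).
\end{equation}
Let $\K$ be the algebraic closure of $\F_q$. The ideal in (\ref{ideal}) is generated by the $q$th powers of all linear forms. So (\ref{ideal}) holds on every subspace of $V\otimes\K$, in any coordinates.

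Let $\Lambda(y,z)$ be the coefficient of $t^d$ in $F(z+ty)$. It is homogeneous of degree $d$ in $y$ and of degree $q$ in $z$.

\begin{lem}\label{vanish}
Let $x,x'\in T$ be non-collinear. Let $y,z\in V\otimes\K$ be singular vectors, with $y$ orthogonal to $x$, $x'$ and $z$. Then $\Lambda(y,z)=0$.
\end{lem}
\begin{proof}
We may assume $y\neq0$ and $B(x,x')=1$. Write $z=\lambda x+\lambda'x'+z_0$ with $z_0\in\{x,x',y\}^\perp$. If $\lambda\lambda'=0$, then $F(z+ty)=0$ for all $t$. So assume $Q(z_0)=-\lambda\lambda'\neq0$. The space $\{x,x',y\}^\perp/\<y\>$ is non-degenerate of dimension at least $2$. Hence there is a singular $z_1\in\{x,x',y\}^\perp$ with $B(z_0,z_1)\neq0$. The space $W=\<x,x',z_0,z_1\>$ is non-degenerate, and it has coordinates with
\[X_1=B(x,\cdot),\qquad X_2=B(x',\cdot),\qquad Q=X_1X_2-X_3X_4.\]

Let $P$ be the restriction of $\Lambda(y,\cdot)$ to $W$, and let $I=(X_1^q,\dots,X_4^q)$. Restrict (\ref{ideal}) to the vectors $w+ty$ with $w\in W$, and take the coefficient of $t^d$. As $d<q$ and $Q(w+ty)=Q(w)$, we get $PQ^{q-1}\in I$. Since $Q^q\in I$, this relation depends only on $P$ modulo $Q$.

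Now $P$ is divisible by $X_1X_2$. So, modulo $Q$, it is a linear combination of monomials
\[X_1^aX_2^bX_3^e\quad\text{and}\quad X_1^aX_2^bX_4^e,\qquad a,b\geq1,\quad a+b+e=q.\]
Grade the polynomials by $(\deg_{X_1}-\deg_{X_2},\,\deg_{X_3}-\deg_{X_4})$. Distinct monomials in this list have distinct degrees, while $Q$ and $I$ are homogeneous. Hence each monomial $m$ that occurs satisfies $mQ^{q-1}\in I$. However,
\[Q^{q-1}=\sum_{l=0}^{q-1}(X_1X_2)^l(X_3X_4)^{q-1-l},\]
and for $m=X_1^aX_2^bX_3^e$ the term $l=e$ contributes $X_1^{q-b}X_2^{q-a}X_3^{q-1}X_4^{q-1-e}\notin I$. The same holds with $X_3$ and $X_4$ interchanged. So no monomial occurs, $Q$ divides $P$, and $P(z)=0$.
\end{proof}

\begin{lem}\label{double}
Let $x\in T$. At most $d$ members of $T$ are not collinear to $x$. For each such member $x'$ there is a point $y$ with $T_y=\{x,x'\}$.
\end{lem}
\begin{proof}
Choose a singular $x^*$ with $B(x,x^*)=1$ and put $V'=\{x,x^*\}^\perp$. Let $\Gamma'$ be the quadric of $V'$; it has rank at least $2$. For $Y,Z\in V'\otimes\K$ with $Y$ singular, put
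\[p(Z)=x^*+Z-Q(Z)x,\qquad y(Y,Z)=Y-B(Y,Z)x.\]
These are orthogonal singular vectors, and $B(p(Z'),y(Y,Z))=B(Y,Z'-Z)$.

Write the members of $T$ not collinear to $x$ as $p(Z_1),\dots,p(Z_r)$. We may assume $r\geq1$. The remaining members of $T\setminus\{x\}$ have the form $N_l+c_lx$, where $N_l$ represents a point of $\Gamma'$. Put
\[G(Y)=\prod_lB(Y,N_l),\qquad \Pi_Z(Y)=\prod_{j=1}^rB(Y,Z_j-Z),\qquad \Lambda_Z(Y)=\Lambda(y(Y,Z),p(Z)).\]
For $Y,Z\in V'$ with $Y$ singular, the polynomial $F(p(Z)+t\,y(Y,Z))$ has degree at most $q+d-1$ in $t$, and its coefficient of $t^{q+d-1}$ is $G(Y)\Pi_Z(Y)$. It vanishes on $\F_q$, so it equals $(t^q-t)g(t)$ with $\deg g\leq d-1$. Comparing the coefficients of $t^d$ and $t^{q+d-1}$ gives
\begin{equation}\label{value}
\Lambda_Z(Y)=-G(Y)\Pi_Z(Y)\qquad\text{for all $Y,Z\in V'$ with $Q(Y)=0$.}
\end{equation}
By Lemma~\ref{good}, $x$ has a tangent point other than $x$, say $y(Y_0,Z_0)$. Then $G(Y_0)\neq0$ and $\Lambda_{Z_0}(Y_0)\neq0$.

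\smallskip
\textbf{Step I.} \emph{We have $r\leq d$. For each $Z\notin\{Z_1,\dots,Z_r\}$ there is a form $\Theta_Z$ of degree $d-r$ with $\Lambda_Z=\Pi_Z\Theta_Z$ in the graded domain $\K[V']/(Q)$.}

For $Z$ in a dense open subset of $V'\otimes\K$, we have $\Lambda_Z(Y_0)\neq0$, and the vectors $Z_j-Z$ are non-singular and pairwise independent. Each factor of $\Pi_Z$ then cuts out a non-singular quadric in at least three variables. So these factors generate distinct prime ideals. By Lemma~\ref{vanish}, each of these ideals contains $\Lambda_Z$. Hence $\Pi_Z$ divides $\Lambda_Z\neq0$, and $r\leq d$. Wherever $\Pi_Z\neq0$, multiplication by $\Pi_Z$ is an injective linear map from degree $d-r$ to degree $d$. On that set, the condition that $\Lambda_Z$ lies in the image is given by the vanishing of minors, so it holds everywhere.

\smallskip
\textbf{Step II.} \emph{If a line $M$ of $\Gamma'$ has a point $Y_1$ with $G(Y_1)\neq0$, then $G$ has at most $d-r$ zeros on $M$.}

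Each zero $Y\in M$ of $G$ is collinear to some $N_l$. So we can choose a line $M_Y\neq M$ of $\Gamma'$ through $Y$ on which $G$ vanishes. As $r<q$, there is $Z\in V'$ with $\Pi_Z(Y_1)\neq0$. Each factor of $\Pi_Z$ has exactly one zero on $M$, so there is at most one line $M_Y$ on which it could vanish identically. Adding a vector of $M^\perp\cap V'$ to $Z$ does not change the factors on $M$. The vectors for which a given factor vanishes on its line $M_Y$ form an affine hyperplane of $M^\perp\cap V'$. Using $r<q$ again, we may assume that $\Pi_Z$ restricts to a non-zero polynomial on every $M_Y$.

By (\ref{value}), the form $\Lambda_Z$ has $q+1>d$ zeros on $M_Y$, so it vanishes there identically. Therefore $\Theta_Z$ does too, and $\Theta_Z(Y)=0$. On the other hand, (\ref{value}) gives $\Theta_Z(Y_1)\neq0$. This proves Step~II.

\smallskip
\textbf{Step III.} Let $x'=p(Z_1)$, and put $f_j=B(\cdot,Z_j-Z_1)$ for $2\leq j\leq r$. Among the points of $\Gamma'$ where $G\neq0$, choose a point $Y$ where the fewest $f_j$ vanish. Let $M$ be any line of $\Gamma'$ through $Y$. By Step~II, at most $(d-r)+(r-1)\leq q-2$ of its points are zeros of $G$ or of an $f_j$ with $f_j(Y)\neq0$. So some point $Y'\in M\setminus\{Y\}$ is not such a zero. By the choice of $Y$, exactly the same $f_j$ vanish at $Y$ and at $Y'$.

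Suppose $f_j(Y)=0$. Then $f_j$ vanishes on all lines through $Y$, so $\ker f_j=Y^\perp$. The same argument applies to $Y'$ and gives $Y^\perp=Y'^\perp$, which is absurd. Hence no $f_j$ vanishes at $Y$, and $y(Y,Z_1)$ is the required point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quadric}]
Suppose $x,x'\in T$ with $B(x,x')=1$, and take $y$ as in Lemma~\ref{double}. Write $F=B(x,\cdot)B(x',\cdot)F'$, so that $F'(y)\neq0$. As the Witt index is at least $3$, we can extend $x,x',y$ to a basis of a $6$-dimensional subspace of $V$ on which $Q=X_1X_2+X_3X_4+X_5X_6$. The polynomial
\[F'\cdot X_3^{q-d}\cdot\bigl(X_3^{q-1}+X_4^{q-1}-X_5^{q-1}-X_6^{q-1}\bigr)\cdot\bigl(1-Q^{q-1}\bigr)\]
has degree $5(q-1)<6(q-1)$, so its values on $\F_q^6$ sum to zero.

A non-zero value requires $Q=0$ and $X_3\neq0$. It also requires $X_1X_2=0$, because $F$ vanishes on the quadric. Then $X_3X_4=-X_5X_6$, so the third factor is $1$ if $X_4=X_5=X_6=0$, and $0$ otherwise. The values are invariant under non-zero scalars. Normalising $X_3=1$, we obtain
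\[\sum_{t\in\F_q}F'(y+tx)+\sum_{t\in\F_q}F'(y+tx')-F'(y)=0.\]
By Lemma~\ref{double}, both $F'(y+tx)$ and $F'(y+tx')$ have degree at most $d-1\leq q-2$ in $t$. So both sums vanish, and $F'(y)=0$, a contradiction.
\end{proof}

\subsection{Moving a line---Types $\mathsf A_n$, $\mathsf D_n$ and $\mathsf E_n$}
We return to an arbitrary admissible $\Gamma$.

\begin{defn}[\textbf{Flexible sets}]
Let $x,x'$ be distinct points of $\Gamma$. A non-empty set $\cL$ of lines of $\Gamma^*$ is \emph{flexible} for $x,x'$ if each $L\in\cL$ has the following two properties.
\begin{itemize}
\item $L\cap H_x=\{y_L\}$ and $L\cap H_{x'}=\{z_L\}$, with $y_L\neq z_L$.
\item Every plane through $L$ contains a member of $\cL\setminus\{L\}$ through $y_L$, and one through $z_L$.
\end{itemize}
\end{defn}

\begin{prop}\label{move}
Let $\cL$ be flexible for two non-adjacent points $x,x'$. Then some member of $\cL$ lies in a hyperbolic symp $S$ in which $x_S$ and $x'_S$ are not collinear.
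\end{prop}

\begin{proof}[Proof in case \textup{(S)}]
We use the Chevalley commutator relations \cite{Carter}. Given $\Sigma$ and $c$, let $U_{(h)}$ be the group generated by the root groups of height at least $h$. The quotient $U_{(h)}/U_{(h+1)}$ is the direct product of the root groups of height $h$. Write roots as $\gamma=\sum\gamma_j\alpha_j$, and let $\Psi$ be the set of roots for which both
\[\<\gamma,\omega\>=\gamma_i\qquad\text{and}\qquad\<\gamma,\omega'\>=\gamma_i-\<\gamma,\alpha_i\>=\sum_{j\sim i}\gamma_j-\gamma_i\]
are positive. These roots have height at least $3$. A \emph{position of height $h$} is a quadruple $(\Sigma,c,u,\gamma)$ such that
\begin{itemize}
\item $L(c)\in\cL$, $u\in U_{(h)}$ and $\{x,x'\}=\{-\omega',\,u(-\omega)\}$;
\item $\gamma\in\Psi$ has height $h$, and the component $u_\gamma$ of $u$ in $U_{(h)}/U_{(h+1)}$ is non-trivial.
\end{itemize}

\smallskip
\textbf{Step I.} \emph{Positions exist.} Choose $c$ with $L=L(c)\in\cL$ and with point $y_L$, and choose $\Sigma$ containing $c$ and $x$. As $x$ is opposite $\omega'$, we have $x=-\omega'$. As $x'$ is opposite $\omega$, we have $x'=g(-\omega)$ for some $g\in U_{(1)}$. The group $U_{(1)}$ is the product of the positive root groups in any order, and each of those outside $\Psi$ fixes $-\omega'$ or $-\omega$. So $g=aua'$, where $a$ fixes $-\omega'$, $a'$ fixes $-\omega$, and $u\in\prod_{\beta\in\Psi}U_\beta$. Replacing $\Sigma$ by $a\Sigma$, we may assume $x'=u(-\omega)$. Since $-\omega$ and $-\omega'$ are collinear, $u\neq1$. Take $\gamma$ of least height among the roots that contribute to $u$.

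\smallskip
From now on we fix a position of least height $h$.

\smallskip
\textbf{Step II.} \emph{We have $\<\gamma,\alpha_i\>\leq0$.} Suppose not, and let $c'=s_ic$. Then $L(c')=L(c)$, and $u$ fixes $c'$. Passing from $c$ to $c'$ interchanges $\omega$ and $\omega'$ and preserves $\Psi$. It lowers the height of a non-simple positive root by at most one, and that of $\gamma$ by exactly one. Identifying $u\Sigma$ with $\Sigma$ by means of $u$, we see that $(u\Sigma,c',u^{-1},\gamma)$ is a position of height $h-1$, a contradiction.

\smallskip
\textbf{Step III.} \emph{If $j\neq i$, then $\gamma-\alpha_j\notin\Psi$.} The group $U_{-\alpha_j}$ fixes $\omega$, $-\omega$ and $-\omega'$. We claim that it contains an element $v\neq1$ with $vL(c)\in\cL$. If $j\not\sim i$, then the whole group fixes $L(c)$. If $j\sim i$, consider the plane of type $\{i,j\}$ determined by $c$. The group is transitive on the $q$ lines of this plane through $\omega$ other than the trace of $-\omega'$. By flexibility, one of these lines other than $L(c)$ belongs to $\cL$. This proves the claim.

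Replace $(\Sigma,c)$ by $(v\Sigma,vc)$, and identify the two by means of $v$. This replaces $u$ by $v^{-1}uv$. Let $\beta$ be a root of height at least $h$ and let $1\neq w\in U_\beta$. The commutator $[w,v]$ is a non-trivial element of $U_{\beta-\alpha_j}$ if $\beta-\alpha_j$ is a root, and it is trivial otherwise. Hence $v^{-1}uv\in U_{(h-1)}$, with a non-trivial component at $\gamma-\alpha_j$ if this is a root. So $\gamma-\alpha_j\in\Psi$ would give a position of height $h-1$.

\smallskip
\textbf{Step IV.} There is at least one $j$ with $\<\gamma,\alpha_j\>>0$. For each such $j$, this inner product is $1$ and $\gamma-\alpha_j$ is a root. By Steps~II and~III, we have $j\neq i$ and $\<\gamma-\alpha_j,\omega'\>\leq0$. This forces $j\sim i$ and $\<\gamma,\omega'\>=1$. With Step~II it follows that $\gamma_i=1$, $\<\gamma,\alpha_i\>=0$ and $\sum_{j\sim i}\gamma_j=2$. Thus equality holds in
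\[2=\<\gamma,\gamma\>=\sum_j\gamma_j\<\gamma,\alpha_j\>\leq\sum_{j\sim i}\gamma_j=2.\]
Let $J$ be the support of $\gamma$. For $j\in J$ we conclude that $\<\gamma,\alpha_j\>$ is $1$ if $j\sim i$, and $0$ otherwise. So $\gamma$ is the highest root of the subsystem of type $J$, and in the extended diagram of $J$ the extra node has the same neighbours as $i$. By inspection of the extended diagrams, $(J,i)$ is $\mathsf A_{3,2}$ or $\mathsf D_{m,1}$ with $m\geq4$, up to a diagram automorphism.

Hence the residue $S\supseteq L(c)$ of type $J$ determined by $c$ is a hyperbolic symp. Its points in $\Sigma$ form a hyperbolic basis $e_1,f_1,e_2,f_2,\dots$, with $e_1=\omega$ and $e_2=\omega'$. Then $(-\omega)_S=f_1$ and $(-\omega')_S=f_2$. The positive root groups outside the subsystem act trivially on $S$. So $u$ acts on $S$ as the highest root element $u_\gamma$, which maps $f_1$ to $f_1+te_2$ for some $t\neq0$. Therefore $\{x_S,x'_S\}=\{f_2,\,f_1+te_2\}$, and these points are not collinear.
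\end{proof}

\subsection{Moving a line---Polar Grassmannians}
In case (P) we have $\Gamma^*=\Gamma$. For totally singular subspaces $C\subseteq D$, let $[C,D]$ be the set of $k$-spaces between them. If $\dim C_1=k-2$ and $\dim E=k+2$, then $S=[C_1,E]$ is a hyperbolic symp, and all hyperbolic symps have this form. If $S\not\subseteq H_x$, then
\begin{equation}\label{proj}
x_S=C_1\oplus(x^\perp\cap E).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{move} in case \textup{(P)}]
Put $K=x+x'$. Then $\dim K\geq k+2$, and in particular $k\geq2$. Let $L=[C,D]\in\cL$, with $\dim C=k-1$ and $\dim D=k+1$. The points $y_L=C\oplus(x^\perp\cap D)$ and $z_L=C\oplus(x'^\perp\cap D)$ are distinct, so $K^\perp\cap D=0$. Thus the form maps $K$ onto the dual of $D$. The kernel $K_L=K\cap D^\perp$ is non-zero.

Suppose that $K_L$ is not orthogonal to some totally singular $(k+2)$-space $E\supseteq D$. Then $K$ maps onto the dual of $E$, so $K^\perp\cap E=0$. Hence $M=(x^\perp\cap E)+(x'^\perp\cap E)$ has dimension $4$. The space $M+C$ properly contains $y_L+z_L=D$, so it equals $E$. Therefore $E=C_1\oplus M$ for some hyperplane $C_1$ of $C$. By (\ref{proj}), the symp $[C_1,E]$ is as required.

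Now suppose that this happens for no $L\in\cL$. As $n\geq k+2$, the spaces $E$ span $D^\perp$. So $K_L\subseteq D$ for every $L=[C,D]\in\cL$. Consider a plane $[C,E]$ through $L$, and a member $L'=[C,D']$ of $\cL$ in it. Since $K_L\subseteq E\subseteq D'^\perp$, we get $K_L\subseteq K_{L'}\subseteq D'$. By flexibility, the members of $\cL$ in this plane have no common point. Hence $K_L\subseteq C$, again for every $L\in\cL$.

Finally, choose a hyperplane $C_1$ of $C$ not containing $K_L$. Any member $L'=[C',D]$ of $\cL$ in the plane $[C_1,D]$ satisfies $C'\supseteq C_1+K_{L'}=C_1+K_L=C$. So $L'=L$, contradicting flexibility.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{lem}\label{adj}
Let $x,x'$ be adjacent, and let $S$ be a hyperbolic symp contained in neither $H_x$ nor $H_{x'}$. Then $x_S$ and $x'_S$ are collinear.
\end{lem}
\begin{proof}
In case (P) this follows from (\ref{proj}), since $(x+x')^\perp\cap E\neq0$. In case (S), each point of $S$ lies in exactly one or in all of the sets $H_v$ with $v$ on the line $xx'$. If one of these sets contains $S$, then $H_x\cap S=H_{x'}\cap S$, so $x_S=x'_S$. Otherwise the points $v_S$ form a blocking set of $S$ of size at most $q+1$. It is minimal by Lemma~\ref{good}, and Proposition~\ref{quadric} applies.
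\end{proof}

We use the following observation twice. Let $L\not\subseteq H_x$ be a line through a tangent point $y$ for $x\in T$, and let $S\supseteq L$ be a hyperbolic symp. Then $v_S$ is defined for every $v\in T$, and these points block $S$. Choose a minimal blocking subset $T^S$ of them. It contains $x_S$, because no other $v_S$ is collinear to $y$. By Proposition~\ref{quadric}, it lies in a singular subspace of $S$.

\begin{lem}\label{many}
Every $x\in T$ is adjacent to at least $q$ members of $T$.
\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{good}, there is a set $A\subseteq T\setminus\{x\}$ with no member adjacent to $x$, such that some line contains both a tangent point $y$ for $x$ and a point $z$ with $T_z=A$. Choose $A$ minimal with these properties, and let $\cL$ be the set of all such lines.

Let $\pi$ be a plane through $L=yz\in\cL$. By Lemma~\ref{second}, it contains a second tangent point $y'$ for $x$, and a point $z'\neq z$ with $T_{z'}\subseteq A$. Neither lies on $L$, by the partition in Lemma~\ref{good}. The minimality of $A$ gives $T_{z'}=A$. Hence $y'z$ and $yz'$ belong to $\cL$, and all members of $A$ have the same trace $zz'$ on $\pi$.

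Fix $x'\in A$. We have shown that $\cL$ is flexible for $x,x'$. Proposition~\ref{move} yields a hyperbolic symp $S$ containing some $L=yz\in\cL$, with $x_S$ and $x'_S$ non-collinear. Let $Q$ and $B$ be the forms of $S$. Represent each $a_S$, $a\in A$, by a vector with $B(a_S,y)=1$. If $L'\in\cL$ is a line of $S$ through $y$, then $a_S-x'_S$ is orthogonal to every plane of $S$ through $L'$, because the traces agree. These planes span $L'^\perp$, so $a_S-x'_S\in L'$. There are at least two such lines $L'$, whence $a_S=x'_S+ty$ for some $t$. Now $0=Q(a_S)=t$.

So $a_S=x'_S$ for all $a\in T_z$. Some point of $T^S$ is collinear to $z$, and it can only be $x'_S$. Thus $T^S$ contains the non-collinear points $x_S$ and $x'_S$, a contradiction.
\end{proof}

\begin{lem}\label{clique}
Any two distinct members of $T$ are adjacent.
\end{lem}
\begin{proof}
Suppose $x,x'\in T$ are distinct and not adjacent. Let $\cL$ consist of the lines which contain a tangent point for $x$ and are not contained in $H_x$. By Lemmas~\ref{second} and~\ref{good}, it is flexible for $x,x'$. Take $S$ as in Proposition~\ref{move}, and let $W$ be the singular subspace spanned by $T^S$. By (F2), $T^S$ is a minimal blocking set of $W$.

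The points of $W$ collinear to $x'_S$ form a hyperplane $H$ of $W$ not containing $x_S$. By minimality, some hyperplane $H'\neq H$ of $W$ misses $T^S\cap H$. Each of the $q$ hyperplanes through $H\cap H'$ other than $H$ then contains its own point of $T^S\setminus H$. By Lemma~\ref{adj}, at least $q$ members of $T$ are therefore neither equal nor adjacent to $x'$. Lemma~\ref{many}, applied to $x'$, now gives $|T|\geq2q+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In a symplectic polar space, every hyperplane of the ambient projective space is the perp of a point. So the two spaces have the same blocking sets. With (F2), this shows that the sets in (1)--(3) are minimal blocking sets of $\Gamma$.

Conversely, in case (S), Lemma~\ref{clique}, (F3) and (F2) give (1). In case (P), Lemma~\ref{clique} shows that the members of $T$ contain a common $(k-1)$-space $C$ or span a $(k+1)$-space. In the first case they form a minimal blocking set of the polar space on $C^\perp/C$, which has rank at least $3$. This gives (2), (3) or, by Proposition~\ref{quadric}, (1). If there is no common $(k-1)$-space, then $T$ has three members of the form $C_1+\<a,b\>$, $C_1+\<b,c\>$ and $C_1+\<a,c\>$ that span the $(k+1)$-space. This space is then totally singular, and (1) holds.
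\end{proof}

\subsection{Hermitian polar spaces and the proof of Theorem~\ref{B}}

\begin{lem}\label{herm}
In a Hermitian polar space of rank at least $3$ over $\F_q$, every minimal blocking set $T$ with $|T|\leq q+\sqrt q$ is a line.
\end{lem}
\begin{proof}
Write $|T|=q+1+\delta$, so that $q-2\delta\geq2$. A line as in Lemma~\ref{good} partitions $T$ into $q+1$ non-empty sets. So it carries tangent points for two distinct members $x,x'$ of $T$. Let $z_0$ be any further point of this line. We show that $T_{z_0}$ meets the projective line $\<x,x'\>$. Then $T$ contains all $q+1$ points of $\<x,x'\>$, which proves the lemma.

Choose $A\subseteq T_{z_0}$ minimal such that some line contains tangent points $y$ for $x$ and $y'$ for $x'$, and a point $z$ with $T_z=A$. Let $\cL$ be the set of all such lines. Take $L\in\cL$, with its points $y,y',z$, and a plane $\pi\supseteq L$. By the dual of Bruen's theorem \cite{Bruen}, the traces on $\pi$ of some $q+1$ members of $T$ form a pencil. Its vertex $v$ is not on $L$, since $L$ is not a trace. None of the other $\delta$ members has trace $vy$ or $vy'$.

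Consider the $q$ lines of $\pi$ through $y$ other than $vy$. For each of the $\delta$ remaining traces that differs from $vz$, discard the lines through its intersections with $vy'$ and $vz$. At least two lines are left. Each of them contains a tangent point for $x'$, and a point $z'$ for which $T_{z'}$ consists of the members with trace $vz$. By the minimality of $A$, we have $T_{z'}=A$. So all members of $A$ have trace $vz$, and at least two members of $\cL$ in $\pi$ pass through $y$. The same holds for $y'$. Hence the members of $\cL$ in $\pi$ have no common point.

Let $x''\in A$, and suppose that $K=\<x,x',x''\>$ has dimension $3$. For $L\in\cL$, the space $K\cap L^\perp$ has dimension $1$. It equals $K\cap\pi^\perp$ for every plane $\pi\supseteq L$, since the three traces are concurrent. These planes span $L^\perp$, so $K\cap L^\perp\subseteq L$. Thus $K\cap\pi^\perp$ is a common point of all members of $\cL$ in $\pi$, a contradiction. So $x''\in\<x,x'\>$.
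\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
As $b(q)\leq2q$, a blocking set with fewer than $b(q)$ points contains a set as in Theorem~\ref{A}. In cases (1) and (2) we apply Heim's theorem \cite{Heim}: for $q>2$, a blocking set of $\PG(m,q)$ with fewer than $b(q)$ points contains a line. In case (3), $q$ is a square, $b(q)=q+\sqrt q+1$, and Lemma~\ref{herm} applies. For the second assertion, take a blocking set of size $b(q)$ without lines in a plane of $\Gamma$, and use (F2).
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{sharp}]
If $k$ is not an end node, then $\Gamma$ has a residue of type $\mathsf A_{3,2}$, whose points are the lines of $\PG(3,q)$. Take a plane $\sigma$ of $\PG(3,q)$, a line $M\subseteq\sigma$ and a point $o\in M$. Let $T_1$ consist of the $q$ lines of $\sigma$ through $o$ other than $M$. Let $T_2$ consist of one line not in $\sigma$ through each point of $M\setminus\{o\}$. The $2q$ lines of $T_1\cup T_2$ cover $\sigma$, so every line meets one of them. By (F2) they block $\Gamma$. Each member of $T_1$ is skew to each member of $T_2$, so no $q+1$ of these lines are pairwise adjacent. By Lemmas~\ref{good} and~\ref{clique}, no proper subset is blocking. Since the sets in (1)--(3) consist of pairwise adjacent points, $T_1\cup T_2$ is not among them.

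In the second situation, $\Gamma$ has a residue which is a quadric of rank at least $3$. In it, take opposite lines $L$ and $M$, collinear points $a\in L$ and $b\in M$, and a third point $m$ of the line $ab$. A geometric hyperplane missing $L\setminus\{a\}$ and $M\setminus\{b\}$ contains $a$ and $b$, and hence $m$. So $(L\setminus\{a\})\cup(M\setminus\{b\})\cup\{m\}$ is a blocking set of size $2q+1$. No $q+1$ of its points are pairwise collinear, and cases (2) and (3) do not occur for $\Gamma$.
\end{proof}

\end{document}
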